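\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\bV}{\overline V}

\begin{document}

\title[Primitive equations below the Laplacian]{Global regularity for the three-dimensional primitive equations with dissipation weaker than the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional primitive equations are globally well-posed for arbitrarily large data when the Laplacian is weakened to an operator with symbol of size $|\xi|^2/\log|\xi|$. For the dissipation $\nu(-\Delta)^{s/2}$ with $s$ close to $2$, global well-posedness holds for data of size up to $c\nu/(2-s)$ in $L^{2/(s-1)}$. Both results rest on a regularity criterion valid for every $s\in(1,2)$: a solution stays smooth as long as its vertically integrated kinetic energy satisfies a Serrin condition with two-dimensional scaling. The main tools are weighted functionals that couple different heights of a fluid column, and a nonlinear commutator estimate for the hydrostatic pressure.
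\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global regularity of the primitive equations (PE) on $\T^3=\R^3/\mathbb Z^3$ with nonlocal dissipation,
\begin{equation}\label{PE}
\begin{split}
&\partial_tV+V\cdot\nabla_hV+w\partial_zV+f_0V^\perp+\nabla_hp+\Lc V=0,\\
&\partial_zp=0,\qquad \nabla_h\cdot V+\partial_zw=0 .
\end{split}
\end{equation}
The horizontal velocity $V$ is even in $z$, the vertical velocity $w$ is odd in $z$, $p$ is the pressure, and $f_0\in\R$ is the Coriolis parameter. With $\Lambda=(-\Delta)^{1/2}$, the two model operators are $\Lc=\nu\Lambda^s$, $1<s<2$, and
\begin{equation}\label{Llog}
\Lc=\nu\int_0^{1/2}\Lambda^{2-\delta}\,d\delta,\qquad\text{with symbol}\quad \nu\,\frac{|\xi|^2\,(1-|\xi|^{-1/2})}{\log|\xi|}.
\end{equation}

For $\Lc=-\Delta$, strong solutions are global by the theorem of Cao and Titi \cite{CT}; see also \cite{Ko,KZ}. The horizontal Laplacian alone is enough \cite{CLT}. Without viscosity the system is ill-posed in Sobolev spaces \cite{Re,HN}, and smooth solutions can blow up \cite{CINT,Wo}. This raises the question of how far the dissipation can be weakened before global regularity is lost.

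In two dimensions the answer is known for horizontal dissipation of order $s$. Abdo, Lin and Tan \cite{ALT} identified $s=1$ as the threshold for local well-posedness and proved global regularity for $s\ge6/5$. Tan and Ye \cite{TY} reached $s\approx1.11$, and Lin and Tan \cite{LT} covered all $s>1$. These proofs use the maximum principle for $\partial_zV$, which vortex stretching destroys in three dimensions. There, Hu, Lin and Liu \cite{HLL} proved local well-posedness in $H^\sigma$, $\sigma>3$, for $\Lc=\Lambda^s$ with $s\in(1,2)$, also with transport noise, and cautioned that solutions might not be global. We know of no earlier large-data global result in three dimensions for a dissipation of order less than two.

We obtain such a result. For the operator \eqref{Llog}, every solution is global. For $\nu\Lambda^s$ we find an explicit ball of data with global solutions, whose radius tends to infinity as $s\to2$. For all $s\in(1,2)$ we show that a singularity requires concentration of the \emph{column energy} $\int_\T|V|^2dz$. In particular, and in contrast with the inviscid examples \cite{CINT,Wo}, which detect blow-up through the gradient, a breakdown of \eqref{PE} must show in the size of the velocity itself. We do not settle the large-data problem for a fixed $s<2$.

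The closest analogues concern the hyperdissipative Navier--Stokes equations. Tao \cite{Ta} proved global regularity when the critical symbol is divided by $\log^{1/2}|\xi|$. Barbato, Morandin and Romito \cite{BMR} reached the full logarithm. Colombo and Haffter \cite{CH} lowered the order by an amount depending on the data. Those arguments rely on the energy controlling the nonlinearity at the critical order. For the PE, the term $w\partial_zV$ prevents this.

\medskip
\noindent\textbf{Challenges and key innovations.}
The first difficulty is that $w$ has the size of $\nabla_hV$. Even for bounded $V$ it is a supercritical drift, and such drifts can destroy regularity \cite{SVZ}. We therefore never estimate $w$ before $\omega=\partial_zV$ is under control. We use the functional
\[
\int_{\T^3}|\omega|^a\Big(NM^2+|V|^2+\int_\T|V|^2dz\Big),\qquad M=\sup|V|,
\]
from whose evolution $w$ cancels. The dissipation of $|V|^2$ absorbs the vortex stretching, as in Bernstein's method (see \cite{CDV} for nonlocal versions). The pressure carries oscillations from one height to all others, and the dissipation of the column energy absorbs these. A lower bound of the type found by Constantin and Vicol \cite{CV} then makes the estimate polynomial in $M$. A second functional of the same kind bounds every $L^m$ norm of $V$ in terms of the column energy.

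The second difficulty is that the energy is supercritical for $s<2$. The pressure does no work against $V$, so we expect it to do little work against $|V|^\gamma V$ when $|\gamma|$ is small. Lemma \ref{l.comm} gains exactly a factor $|\gamma|$. Its proof applies the Schwarz lemma in the exponent, an idea due to Rochberg and Weiss \cite{RW} and Iwaniec and Sbordone \cite{IS}. Positive $\gamma$ makes the critical Lebesgue norm monotone. Superposing negative $\gamma$ gives an a priori bound for $\int|V|^2\log\log|V|$, and this is what reaches the full logarithm.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s.prelim} fixes the setting and states the theorems, which are proved in Section \ref{s.proof}. Section \ref{s.remarks} comments on scaling and on transport noise. Appendix \ref{s.aux} collects auxiliary lemmas, and Appendix \ref{s.comm} proves the commutator estimate.

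\section{Preliminaries and the main results}\label{s.prelim}

\subsection{Functional settings}
Points of $\T^3$ are written $X=(x,z)$ with $x\in\T^2$. We put
\[
\delta_Yf(X)=f(X+Y)-f(X),\qquad \ov f=\int_\T f\,dz,\qquad \|f\|_{q,2}=\big\|\,\ov{|f|^2}^{\,1/2}\big\|_{L^q(\T^2)},
\]
and $\|\cdot\|$ is the $L^2(\T^3)$ norm. The space $\Hb^\sigma$ consists of the $V\in H^\sigma(\T^3;\R^2)$ that are even in $z$, have zero mean, and satisfy $\nabla_h\cdot\bV=0$. For such $V$ we set $w=-\int_0^z\nabla_h\cdot V$ and
\[
u=(V,w),\qquad \omega=\partial_zV,\qquad v=|V|,\qquad e_j=\ov{v^j},\qquad e=e_2 .
\]
The field $u$ is periodic and divergence-free.

The hydrostatic Leray projection is $\mathcal P\varphi=\varphi-\nabla_h\Delta_h^{-1}\nabla_h\cdot\ov\varphi$. Since $\bV^\perp$ is a gradient and $\ov{u\cdot\nabla V}=\nabla_h\cdot\ov{V\otimes V}$, applying $\mathcal P$ to \eqref{PE} gives
\begin{equation}\label{PE2}
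\partial_tV+u\cdot\nabla V+f_0(V-\bV)^\perp+\nabla_h\pi+\Lc V=0,\qquad \nabla_h\pi=\Tc\big(\ov{V\otimes V}\big),
\end{equation}
where $\Tc A=-\nabla_h\Delta_h^{-1}\nabla_h\cdot\nabla_h\cdot A$. On functions independent of $z$, the operator $\Delta_h$ may be replaced by $\Delta$. Thus $\Tc$ can be viewed on either $\T^2$ or $\T^3$ as a multiplier whose symbol is smooth off the origin and homogeneous of degree one.

\subsection{Assumptions on the dissipation}
Throughout,
\[
\Lc f(X)=-\,\mathrm{p.v.}\int_{\R^3}\delta_Yf(X)\,K(Y)\,dY,
\]
where $K\ge0$ is radial and $\int\min(1,|Y|^2)K<\infty$. Hence
\begin{equation}\label{form}
\langle f,\Lc g\rangle=\frac12\iint K(Y)\,\delta_Yf\cdot\delta_Yg\,dY\,dX .
\end{equation}
Let $K_s=c_s|Y|^{-3-s}$ be the kernel of $\Lambda^s$. We assume that, for some $\nu>0$, one of the following holds:
\begin{align}
K&\ge\nu K_s\quad\text{for some } s\in(1,2),\tag{A$_s$}\label{As}\\
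K&\ge\nu\int_0^{1/2}K_{2-\delta}\,d\delta.\tag{A$_{\log}$}\label{Alog}
\end{align}
Condition \eqref{Alog} implies \eqref{As} for each $s\in(\frac32,2)$, with a smaller constant depending on $s$. To see this, use $\delta<2-s$ when $|Y|\le1$ and $\delta>2-s$ when $|Y|\ge1$. Since nonzero frequencies exceed $1$, it also implies
\begin{equation}\label{logform}
\langle f,\Lc f\rangle\ge\nu\int_0^{1/2}\|\Lambda^{1-\delta'/2}f\|^2d\delta'\ge\nu\delta\,\|\Lambda^{1-\delta/2}f\|^2,\qquad0<\delta\le\tfrac12 .
\end{equation}

\subsection{Notion of solutions}
We work with classical solutions. The next lemma is the noise-free case of the local theory in \cite{HLL}; we include a short proof that covers general $\Lc$.

\begin{lemma}\label{l.local}
Assume \eqref{As}, $\sigma>3$ and $V_0\in\Hb^\sigma$. Then \eqref{PE2} has a unique maximal solution $V\in C([0,T^*);\Hb^\sigma)$ with $V(0)=V_0$. It is smooth for $t>0$ and satisfies
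\begin{equation}\label{energy}
\|V(t)\|^2+2\int_0^t\langle V,\Lc V\rangle\,dt'=\|V_0\|^2 .
\end{equation}
If $T^*<\infty$, then $\|\nabla V\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
We have $\|w\|_{H^{\sigma-1}}\le C\|V\|_{H^\sigma}$ and $\|w\|_{L^\infty}\le C\|\nabla V\|_{L^\infty}$. So the bilinear term is bounded from $H^\sigma\times H^\sigma$ to $H^{\sigma-1}$, and
\[
\|u\cdot\nabla V\|_{H^{\sigma-1}}\le C\|V\|_{W^{1,\infty}}\|V\|_{H^\sigma}.
\]
For $t\le1$ and $0\le\eta<s-1$, the semigroup $e^{-t\Lc}$ maps $H^{\sigma-1}$ to $H^{\sigma+\eta}$ with norm at most $Ct^{-(1+\eta)/s}$, which is integrable. A contraction argument for Duhamel's formula gives existence and uniqueness. Iterating the gain $\eta$ gives smoothness. The last assertion follows from the displayed estimate and the singular Gr\"onwall inequality.
\end{proof}

\subsection{Main results}
In both theorems $\sigma>3$, $V_0\in\Hb^\sigma$, and $V$ is the maximal solution.

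\begin{theorem}[Global well-posedness]\label{t.global}
We have $T^*=\infty$ in each of the following cases.
\begin{enumerate}
\item Condition \eqref{Alog} holds. No restriction is placed on $V_0$, $f_0$ or $\nu$.
\item Condition \eqref{As} holds and, for an absolute constant $c_0>0$,
\[
2-s\le c_0,\qquad \|V_0\|_{L^{2/(s-1)}}+|f_0|\le\frac{c_0\,\nu}{2-s}.
\]
In this case $\|V(t)\|_{L^{2/(s-1)}}$ is nonincreasing.
\item Condition \eqref{As} holds with any $s\in(1,2)$, and
\[
\|V_0\|^{1-\theta}\|V_0\|_{L^m}^{\theta}\le c(s,\nu,f_0,m),
\]
where $\max\{6,\frac2{s-1}\}\le m<\infty$ and $\frac{1-\theta}2+\frac\theta m=\frac{s-1}2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Column energy criterion]\label{t.serrin}
Assume \eqref{As}. Let $\frac2{s-1}<q\le\infty$ and $\frac sr+\frac2q=s-1$. If $T^*<\infty$, then
\[
\int_0^{T^*}\|V(t)\|_{q,2}^r\,dt=\infty .
\]
If $6\le q<\infty$, then also $T^*\ge c\,(1+\|V_0\|_{L^q})^{-r}$ with $c=c(s,\nu,f_0,q)>0$.
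\end{theorem}

No derivative of $V$ enters these conditions. The Serrin condition suggested by the isotropic scaling would have $3/q$ in place of $2/q$, and $L^q$ in place of $L^2$ in the vertical variable. At $s=2$, the choice $q=r=4$ gives a quantity that is finite by \eqref{energy} and Ladyzhenskaya's inequality. The criterion is thus the extension to $s<2$ of the mechanism behind \cite{CT}.

\section{Proof of the main results}\label{s.proof}

Sections \ref{ss.shear} and \ref{ss.grad} show that bounded solutions are smooth, with polynomial bounds. Section \ref{ss.column} proves Theorem \ref{t.serrin}, and Section \ref{ss.global} proves Theorem \ref{t.global}. In the first three subsections we assume \eqref{As}, and constants depend only on $s,\nu,f_0$ and the Lebesgue exponents.

We write $\langle G\rangle_\varrho=\int G(Y)\phi_\varrho(Y)\,dY$ for the average over increments at scale $\varrho$, where $\phi_\varrho$ is defined in Lemma \ref{l.tri}. By scaling,
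\begin{equation}\label{scales}
\int_0^\infty\langle G\rangle_\varrho\,\frac{d\varrho}{\varrho^{1+s}}=C\int_{\R^3}\frac{G(Y)}{|Y|^{3+s}}\,dY\le C\int_{\R^3}KG\,dY\qquad(G\ge0).
\end{equation}
Lemma \ref{l.convex} and \eqref{PE2} give, for $j\ge2$,
\begin{align}
(\partial_t+u\cdot\nabla+\Lc)v^j+\Gamma_j[V]&=-jv^{j-2}V\cdot(\nabla_h\pi-f_0\bV^\perp),\label{vj}\\
(\partial_t+\Lc)e_j+\ov{\Gamma_j[V]}&=-\nabla_h\cdot\ov{v^jV}-j\,\ov{v^{j-2}V}\cdot(\nabla_h\pi-f_0\bV^\perp).\label{ej}
\end{align}

\subsection{The vertical shear of a bounded solution}\label{ss.shear}

\begin{proposition}\label{p.shear}
Let $4\le a<\infty$ and $M\ge1$. If $|V|\le M$ on $[0,T]\times\T^3$, where $T<T^*$, then
\[
\|\omega(t)\|_{L^a}\le CM\big(M^{1/(s-1)}+t^{-1/s}\big),\qquad0<t\le T .
\]
\end{proposition}

\begin{proof}
Let $\rho=|\omega|^a$. Differentiating \eqref{PE} in $z$ and using Lemma \ref{l.convex}, we get
\[
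(\partial_t+u\cdot\nabla+\Lc)\rho+\Gamma_a[\omega]=S(\omega):\nabla_hV,\qquad S(\omega)=a|\omega|^{a-2}\big(|\omega|^2I-\omega\otimes\omega\big).
\]
Let $\Psi=NM^2+v^2+e$, with $N\ge1$ fixed below. By \eqref{vj} and \eqref{ej},
\begin{multline*}
(\partial_t+u\cdot\nabla+\Lc)\Psi+\Gamma_2[V]+\ov{\Gamma_2[V]}\\
=V\cdot\nabla_he-\nabla_h\cdot\ov{v^2V}-2(V+\bV)\cdot\nabla_h\pi+2f_0V\cdot\bV^\perp .
\end{multline*}
The functional $\Gc=\int\rho\Psi$ is comparable to $M^2\|\omega\|_{L^a}^a$. Since $u$ is divergence-free, \eqref{form} gives
\begin{equation}\label{G}
\frac{d\Gc}{dt}+\int\Psi\Gamma_a[\omega]+\int\rho\big(\Gamma_2[V]+\ov{\Gamma_2[V]}\big)\le\iint K|\delta_Y\rho||\delta_Y\Psi|+J+C\Gc,
\end{equation}
where
\[
J=\int\Psi S(\omega):\nabla_hV+\int\rho V\cdot\nabla_he-\int\rho\,\nabla_h\cdot\ov{v^2V}-2\int\rho\,(V+\bV)\cdot\nabla_h\pi .
\]

\smallskip
\noindent\textbf{Step 1: The dissipation.} At the base point $X$, define
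\begin{gather*}
\varpi_Y=|\omega(X)|+|\omega(X+Y)|,\qquad\Delta_Y^2=|\delta_YV|^2+\ov{|\delta_YV|^2},\\
g_Y=M^2\varpi_Y^{a-2}|\delta_Y\omega|^2+\rho\,\Delta_Y^2,\qquad D=\iint Kg_Y\,dY\,dX .
\end{gather*}
We have $\varpi_Y^a\le C(\rho+|\delta_Y\omega|^a)$ and $\Delta_{Y'}^2\le8M^2$. Therefore, for any two increments $Y$ and $Y'$,
\begin{equation}\label{swap}
\varpi_Y^a\Delta_{Y'}^2\le C(g_Y+g_{Y'}).
\end{equation}
It follows that
\[
|\delta_Y\rho||\delta_Y\Psi|\le CM\varpi_Y^{a-1}|\delta_Y\omega|\Delta_Y\le\tfrac12g_Y+CM^2\varpi_Y^{a-2}|\delta_Y\omega|^2,
\]
with $C$ independent of $N$. The two dissipative terms in \eqref{G} are at least
\[
\iint K\big(cNM^2\varpi_Y^{a-2}|\delta_Y\omega|^2+\rho\Delta_Y^2\big).
\]
Fixing $N$ large, we obtain $\Gc'+\frac12D\le J+C\Gc$.

\smallskip
\noindent\textbf{Step 2: The first-order terms.} Up to a constant, each term of $J$ has the form $\int B\,TA$ of Lemma \ref{l.tri}. The pair $(A,B)$ is one of
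\[
(V,\Psi S(\omega)),\qquad(e,\rho V),\qquad(\ov{v^2V},\rho),\qquad(\ov{V\otimes V},\rho(V+\bV)).
\]
If $j\in\{1,2,3\}$ is the degree of $A$ in $V$, then
\[
|\delta_{Y'}A|\le CM^{j-1}\Delta_{Y'},\qquad|\delta_YB|\le CM^{2-j}\big(M\varpi_Y^{a-1}|\delta_Y\omega|+\varpi_Y^a\Delta_Y\big).
\]
By Young's inequality and \eqref{swap}, $|\delta_{Y'}A||\delta_YB|\le CM(g_Y+g_{Y'})$. Hence
\[
|J|\le CM\int_0^\infty\!\!\int_{\T^3}\langle g\rangle_\varrho\,dX\,\frac{d\varrho}{\varrho^2}.
\]
Split the integral at $\varrho_0=(\varepsilon/M)^{1/(s-1)}$. By \eqref{scales}, the part $\varrho\le\varrho_0$ is at most $C\varepsilon D$. Since $\int g_Y\,dX\le C\Gc$, the other part is at most $CM\varrho_0^{-1}\Gc$. For small $\varepsilon$ this gives
\begin{equation}\label{G2}
\Gc'+\tfrac14D\le CM^{s/(s-1)}\Gc .
\end{equation}

\smallskip
\noindent\textbf{Step 3: A nonlinear lower bound.} With the mollifier of Lemma \ref{l.nash}, we have $|\chi_\varrho*\omega|=|\partial_z\chi_\varrho*V|\le CM/\varrho$. That lemma gives, for every $\varrho>0$,
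\[
\|\omega\|_{L^a}\le C(\varrho^sD/M^2)^{1/a}+CM/\varrho .
\]
Choose $\varrho$ so that the last term equals $\frac12\|\omega\|_{L^a}$. Then $D/M^2\ge cM^{-s}\|\omega\|_{L^a}^{a+s}$. By \eqref{G2}, the function $y=\Gc/M^2$ satisfies
\[
y'+cM^{-s}y^{1+s/a}\le CM^{s/(s-1)}y .
\]
Hence $y^{s/a}\le CM^s(M^{s/(s-1)}+t^{-1})$, which is the claim.
\end{proof}

\subsection{Gradient bounds and continuation in $L^m$}\label{ss.grad}

\begin{proposition}\label{p.grad}
There is $k=k(s)$ such that, under the hypothesis of Proposition \ref{p.shear},
\[
\|\nabla V(t)\|_{L^\infty}\le C(M+t^{-1})^k,\qquad0<t\le T .
\]
Consequently, if $m>3k$ and $T^*<\infty$, then $\|V\|_{L^m}$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
Fix $a\ge4$ with $\beta=(1+3/a)/s<1$, and let $\Omega=M+\sup_{[t/2,t]}\|\omega\|_{L^a}$. The projection $\mathcal P$ is bounded on $L^a$, and $V$ has zero mean. So on $[t/2,t]$,
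\[
\|\mathcal P(V\cdot\nabla_hV+w\omega+f_0V^\perp)\|_{L^a}\le C\Omega\|\nabla V\|_{L^\infty}.
\]
For $\tau\le\min(1,t/2)$, put $Z=\sup_{0<t'\le\tau}(t')^{1/s}\|\nabla V(t-\tau+t')\|_{L^\infty}$, which is finite. Duhamel's formula and Lemma \ref{l.heat} give
\[
Z\le CM+C\Omega\tau^{1-\beta}Z .
\]
Taking $\tau=\min\{t/2,(2C\Omega)^{-1/(1-\beta)}\}$, we get $\|\nabla V(t)\|_{L^\infty}\le CM\tau^{-1/s}$. The first claim now follows from Proposition \ref{p.shear}.

Suppose that $T^*<\infty$ and that $\|V\|_{L^m}$ is bounded. For $T<T^*$, let $M(T)$ be the larger of $1$ and $\sup_{[0,T]}\|V\|_{L^\infty}$. On $[T^*/2,T]$ we combine the first claim with
\[
\|V\|_{L^\infty}\le C\|V\|_{L^m}^{m/(m+3)}\|V\|_{W^{1,\infty}}^{3/(m+3)}.
\]
This gives $M(T)\le C'+C'M(T)^{3k/(m+3)}$, with $C'$ independent of $T$. The exponent is less than one, so $M(T)$ is bounded. Then $\nabla V$ is bounded on $[0,T^*)$, which contradicts Lemma \ref{l.local}.
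\end{proof}

\subsection{Control by the column energy}\label{ss.column}

\begin{proposition}\label{p.column}
Let $6\le m<\infty$. There are a functional $\Fc$ comparable to $\|V\|_{L^m}^m$ and a quantity $D\ge c\iint|\delta_YV|^m|Y|^{-3-s}$ with the following property. For $\frac2{s-1}\le q\le\infty$ and $\vartheta=\frac2{q(s-1)}$,
\begin{equation}\label{F}
\Fc'+\tfrac14D\le C\|V\|_{q,2}^{s/(s-1)}\,\Fc^{1-\vartheta}(\Fc+D)^\vartheta+C\Fc .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Fc=\int_{\T^2}(Ne_m+e_{m-2}e)$, with $N\ge1$ fixed below. By \eqref{ej} and \eqref{form},
\begin{equation}\label{F1}
\Fc'+\int\big(N\ov{\Gamma_m[V]}+e_{m-2}\ov{\Gamma_2[V]}\big)\le\iint K|\delta_Ye_{m-2}||\delta_Ye|+J+C\Fc .
\end{equation}
Here we dropped the nonnegative term $\int e\,\ov{\Gamma_{m-2}[V]}$. The quantity $J$ is a linear combination of terms $\int B\,TA$ of two types:
\begin{enumerate}
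\item[(a)] $A\in\{\ov{V\otimes V},\,e\}$ and $B\in\{\ov{v^{m-2}V},\ e\,\ov{v^{m-4}V},\ e_{m-2}\bV\}$;
\item[(b)] $A=\ov{v^2V}$ and $B=e_{m-2}$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 1: Moment inequalities.} Fix $x$. Let $\mathbb E$ denote either the average in $z$ for fixed $Y$, or that average followed by $\langle\cdot\rangle_\varrho$. With $\hat v=v(X)+v(X+Y)$, put
\[
\mu_j=\mathbb E\,\hat v^j,\qquad d_j=\mathbb E\,\hat v^{j-2}|\delta_YV|^2,\qquad g=d_m+e_{m-2}d_2 .
\]
We write $g_Y$ for $g$ in the first case. In the second case $g=\langle g_Y\rangle_\varrho$.

Jensen's inequality gives $\mu_j\le\mu_{m-2}^{j/(m-2)}$ for $0\le j\le m-2$. Since $j\mapsto\log\mu_j$ is convex and $m\ge6$,
\begin{equation}\label{logconvex}
\mu_{m-4}\,\mu_4\le\mu_{m-2}\,\mu_2 .
\end{equation}
Next, $\hat v\le2v+|\delta_YV|$ and $\mathbb E|\delta_YV|^{m-2}\,\mathbb E|\delta_YV|^2\le\mathbb E|\delta_YV|^m\le d_m$. Therefore
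\begin{equation}\label{swap2}
\mu_{m-2}\,d_2\le Cg .
\end{equation}
Finally, if $\varphi$ is $C^1$ and homogeneous of degree $j$, the mean value theorem bounds $|\delta_Y\ov{\varphi(V)}|$ by $C\,\ov{\hat v^{j-1}|\delta_YV|}$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\mathbb E\,\hat v^{j-1}|\delta_YV|\le(\mu_{2j-2}d_2)^{1/2},\qquad\mathbb E\,\hat v^{j-1}|\delta_YV|\le(\mu_{2j-m}d_m)^{1/2},
\end{equation}
the second bound being used when $2j\ge m$.

\smallskip
\noindent\textbf{Step 2: The dissipation.} Let $D=\iint Kg_Y$. For fixed $Y$, \eqref{CS} and \eqref{swap2} give
\[
|\delta_Ye_{m-2}||\delta_Ye|\le C(\mu_{m-4}d_m\,\mu_2d_2)^{1/2}\le C(d_mg_Y)^{1/2}\le\tfrac12g_Y+Cd_m .
\]
By Lemma \ref{l.convex}, for $N$ large \eqref{F1} becomes $\Fc'+\frac12D\le J+C\Fc$.

\smallskip
\noindent\textbf{Step 3: The first-order terms.} For fixed $Y$, the product rule and \eqref{CS} give
\begin{align*}
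|\delta_Y\ov{v^{m-2}V}|&\le C(\mu_{m-2}d_m)^{1/2},\\
|\delta_Y(e\,\ov{v^{m-4}V})|&\le C(\mu_2d_2)^{1/2}\mu_{m-3}+C\mu_2(\mu_{m-6}d_m)^{1/2},\\
|\delta_Y(e_{m-2}\bV)|&\le C(\mu_{m-4}d_m)^{1/2}\mu_1+C\mu_{m-2}d_2^{1/2}.
\end{align*}
By Jensen's inequality and \eqref{swap2}, each right-hand side is at most $C(\mu_{m-2}g_Y)^{1/2}$.

From now on $\mathbb E$ includes the average at scale $\varrho$. In case (a), Cauchy--Schwarz in $Y$ and \eqref{swap2} give
\[
\langle|\delta A|\rangle_\varrho\langle|\delta B|\rangle_\varrho\le C(\mu_2d_2)^{1/2}(\mu_{m-2}g)^{1/2}\le C\mu_2^{1/2}g .
\]
In case (b) the same product is at most $C(\mu_4d_2\,\mu_{m-4}d_m)^{1/2}$. By \eqref{logconvex} and \eqref{swap2}, this is again at most $C\mu_2^{1/2}g$.

Let $\Mc$ be the Hardy--Littlewood maximal operator in $x$. The marginal of $\phi_\varrho$ on $\R^2$ is radially decreasing, so $\mu_2\le C\Mc e$ and $g\le C\mu_m\le C\Mc e_m$. Lemma \ref{l.tri} gives
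\[
|J|\le C\int_{\T^2}(\Mc e)^{1/2}\int_0^\infty g\,\frac{d\varrho}{\varrho^2}\,dx .
\]
Split the inner integral at $\varrho_0(x)$, defined by $\varrho_0^{s-1}(\Mc e)^{1/2}=\varepsilon$. By \eqref{scales}, for small $\varepsilon$,
\begin{equation}\label{J}
|J|\le\tfrac14D+C\int_{\T^2}(\Mc e)^{\frac s{2(s-1)}}\,\Mc e_m\,dx .
\end{equation}
If $q=\infty$, replace $\Mc e$ by its supremum before splitting and use $\int g\,dx\le C\Fc$. This proves \eqref{F} with $\vartheta=0$.

If $q<\infty$, let $\frac1l=1-\frac{s\vartheta}2$, so that $1<l<\infty$. H\"older's inequality and the maximal theorem bound the integral in \eqref{J} by $C\|V\|_{q,2}^{s/(s-1)}\|e_m\|_{L^l}$. The function $\Theta=e_m^{1/2}$ satisfies $|\delta_Y\Theta|^2\le\ov{|\delta_Yv^{m/2}|^2}\le Cg_Y$, so $\|\Lambda^{s/2}\Theta\|^2\le CD$. By the Sobolev embedding in \emph{two} dimensions,
\[
\|e_m\|_{L^l}=\|\Theta\|_{L^{2l}}^2\le C\|\Theta\|_{H^{s\vartheta/2}(\T^2)}^2\le C\Fc^{1-\vartheta}(\Fc+D)^\vartheta .\qedhere
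\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.serrin}]
Here $\vartheta<1$ and $r=\frac s{(s-1)(1-\vartheta)}$. By \eqref{F} and Young's inequality, for every $m\ge6$,
\begin{equation}\label{gronwall}
\Fc'\le C\big(1+\|V\|_{q,2}^r\big)\Fc .
\end{equation}
If $T^*<\infty$ and the integral in the theorem were finite, every $L^m$ norm with $m<\infty$ would be bounded on $[0,T^*)$. This contradicts Proposition \ref{p.grad}.

If $6\le q<\infty$, take $m=q$ and use $\|V\|_{q,2}\le\|V\|_{L^q}$. Then \eqref{gronwall} reads $\Fc'\le C(1+\Fc^{r/q})\Fc$. So $\|V\|_{q,2}$ stays bounded for a time $c(1+\|V_0\|_{L^q})^{-r}$, and by the first part $T^*$ cannot be smaller.
\end{proof}

\subsection{Global existence}\label{ss.global}
We begin with the $L^q$ balance used in parts (1) and (2). Let $2-s\le\frac1{40}$ and
\[
q=\frac2{s-1},\qquad F=v^{q/2-1}V,\qquad\Hc=\|\Lambda^{s/2}F\|.
\]
We use the identity, with $V'=V(X+Y)$ and $v'=|V'|$,
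\[
2\,\delta_Y(v^{q-2}V)\cdot\delta_YV=(v^{q-2}+v'^{\,q-2})|\delta_YV|^2+\delta_Y(v^{q-2})\,\delta_Y(v^2).
\]
The right-hand side is at least $c|\delta_YF|^2$. Testing \eqref{PE2} with $v^{q-2}V$ and using \eqref{form} and Lemma \ref{l.comm}, we obtain for every $\ell\ge0$
\begin{multline}\label{Lq}
\frac1q\frac d{dt}\|V\|_{L^q}^q+c\langle F,\Lc F\rangle\\
\le C(2-s)\Big[\|F^\ell\|^{s-1}(\Hc^2+\|F\|^2)+\ell^{\,s+1-1/b}\Hc^{1/b}+|f_0|\|F\|^2\Big].
\end{multline}
The truncation $F^\ell$ and the exponent $b\in[0.65,0.67]$ are defined in Appendix \ref{s.comm}. The constants $c$ and $C$ in \eqref{Lq} are absolute.

\begin{proof}[Proof of Theorem \ref{t.global}]
\emph{Part (2).} Since $V$ has zero mean and $|\delta_YV|^q\le C|\delta_YF|^2$,
\[
\|F\|^2=\|V\|_{L^q}^q\le\iint_{\T^3\times\T^3}|V(X)-V(X')|^q\le C\iint_{\T^3\times\T^3}|F(X)-F(X')|^2\le C\Hc^2 .
\]
Moreover $\|F\|^{s-1}=\|V\|_{L^q}$ and $\langle F,\Lc F\rangle\ge\nu\Hc^2$. With $\ell=0$, \eqref{Lq} becomes
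\[
\frac1q\frac d{dt}\|V\|_{L^q}^q+\Big[c\nu-C(2-s)\big(\|V\|_{L^q}+|f_0|\big)\Big]\Hc^2\le0 .
\]
If $c_0$ is small, the bracket is initially at least $c\nu/2$. It remains so, because $\|V\|_{L^q}$ cannot increase while the bracket is positive. Thus $\|V\|_{L^q}$ is nonincreasing and $\int_0^{T^*}\Hc^2dt<\infty$.

Let $P=s+1$ and $\vartheta=\frac2s(1-\frac2P)$, and note that $qP/2=q+1$. By Jensen's inequality in $z$ and \eqref{GN},
\[
\|V\|_{q+1,2}^{q/\vartheta}\le\|F\|_{P,2}^{2/\vartheta}\le C\|F\|^{2(1-\vartheta)/\vartheta}\Hc^2 .
\]
Since $\frac{s\vartheta}q+\frac2{q+1}=\frac2q=s-1$, Theorem \ref{t.serrin} gives $T^*=\infty$.

\smallskip
\emph{Part (1).} Suppose that $T^*<\infty$.

\smallskip
\noindent\textbf{Step 1: The energy does not concentrate.} Define
\[
\psi(v)=\int_0^{1/40}\frac{1-(1+v^2)^{-\delta/2}}\delta\,d\delta,\qquad\Phi(v)=\int_0^v\tau\psi(\tau)\,d\tau .
\]
The function $\psi$ is nonnegative and increasing, and it grows like $\log\log v$. So $\Phi(v)/v^2\to\infty$, and $V\mapsto\Phi(|V|)$ is convex. By \eqref{form}, convexity gives $\langle\psi(v)V,\Lc V\rangle\ge0$.

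Test \eqref{PE2} with $\psi(v)V$. Since $\int\bV\cdot(\nabla_h\pi-f_0\bV^\perp)=0$,
\[
\frac d{dt}\int\Phi(v)\le\int_0^{1/40}\Big|\int_{\T^2}\ov{(1+v^2)^{-\delta/2}V}\cdot(\nabla_h\pi-f_0\bV^\perp)\,dx\Big|\,\frac{d\delta}\delta .
\]
Apply the second case of Lemma \ref{l.comm} with $s=2-\delta$ and $\ell=0$. The factor $2-s$ cancels $1/\delta$. By \eqref{energy} and \eqref{logform},
\[
\frac d{dt}\int\Phi(v)\le C'\int_0^{1/40}\big(1+\|\Lambda^{1-\delta/2}V\|^2\big)\,d\delta\le C'\big(1+\nu^{-1}\langle V,\Lc V\rangle\big),
\]
where $C'$ depends on $\|V_0\|$ and $f_0$. The right-hand side is integrable on $(0,T^*)$. So $\int\Phi(v)$ is bounded, and
\begin{equation}\label{UI}
\lim_{L\to\infty}\ \sup_{t<T^*}\int_{\{v>L\}}v^2=0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: A subcritical bound.} We use \eqref{Lq} with $s=2-\delta$. By \eqref{logform}, $\langle F,\Lc F\rangle\ge\nu\delta\Hc^2$, so both sides of \eqref{Lq} carry a factor $\delta$.

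Choose $\eta\in(0,\frac14)$, independent of $\delta$, so that $\|F^\ell\|^2\le4\eta$ implies $C\|F^\ell\|^{s-1}\le c\nu/2$. By \eqref{UI}, fix $L\ge1$ with $\int_{\{v>L\}}v^2\le\eta$ for all $t<T^*$, and put $\ell=L^2$. Since the energy is monotone, we can fix $t_1\in(0,T^*)$ with
\[
\|V(t_1)\|^2-\|V(t)\|^2\le\eta\qquad\text{on }[t_1,T^*).
\]
We have $\|F\|\le\|F^\ell\|+\ell$ and $1/b<1.6$. So \eqref{Lq} and Young's inequality show that
\begin{equation}\label{slow}
\frac d{dt}\|V\|_{L^q}^q\le C_1\delta\qquad\text{whenever }\|F^\ell\|^2\le4\eta,
\end{equation}
with $C_1$ independent of $\delta$.

The function $F^\ell$ vanishes where $v\le L$, and $v^2-v^q\le q-2$ where $v\le1$. Hence
\[
\|F^\ell\|^2\le\int_{\{v>L\}}v^q\le\eta+\int_{\{v>1\}}(v^q-v^2)\le\eta+\|V\|_{L^q}^q-\|V\|^2+(q-2).
\]
At $t=t_1$, and afterwards for as long as $\|F^\ell\|^2\le4\eta$, this and \eqref{slow} give
\[
\|F^\ell(t)\|^2\le2\eta+\big(\|V(t_1)\|_{L^q}^q-\|V(t_1)\|^2\big)+C_1\delta T^*+(q-2).
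\]
The last three terms tend to zero with $\delta$. Fix $\delta$ so that their sum is at most $\eta$. By continuity, $\|F^\ell\|^2\le3\eta$ on all of $[t_1,T^*)$. Therefore $\|V\|_{L^q}$ is bounded on $[0,T^*)$.

Condition \eqref{As} also holds with $s'=2-\delta/2$ in place of $s$, and $q>2/(s'-1)$. This contradicts Theorem \ref{t.serrin}.

\smallskip
\emph{Part (3).} Use \eqref{F} with $q=\frac2{s-1}$, so that $\vartheta=1$. Lemma \ref{l.nash} and the bound $\|\chi_\varrho*V\|_{L^m}\le C_\varrho\|V\|$ give $\Fc\le\varepsilon D+C_\varepsilon\|V\|^m$ for every $\varepsilon>0$. Hence there is $c_1>0$ such that
\[
\Fc'+\Fc\le C\|V_0\|^m\qquad\text{whenever }\|V\|_{q,2}\le c_1 .
\]
While this condition holds we get $\|V(t)\|_{L^m}\le C\|V_0\|_{L^m}$, and so
\[
\|V(t)\|_{q,2}\le\|V(t)\|_{L^q}\le C\|V_0\|^{1-\theta}\|V_0\|_{L^m}^\theta .
\]
If the right-hand side is at most $c_1/2$, the condition persists on $[0,T^*)$. Then $\|V\|_{L^m}$ is bounded, and \eqref{F} shows that $D$ is integrable on bounded subintervals of $[0,T^*)$, up to $T^*$ if $T^*<\infty$.

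To conclude we apply Theorem \ref{t.serrin} with an exponent larger than $m$. Take $\Theta=e_m^{1/2}$ as in the proof of Proposition \ref{p.column}, and let $\tilde q=2m/(2-s)$. The embedding $H^{s/2}(\T^2)\subset L^{4/(2-s)}$ gives
\[
\|V\|_{\tilde q,2}^m\le\|\Theta\|_{L^{4/(2-s)}}^2\le C(\Fc+D).
\]
Since $\frac sm+\frac2{\tilde q}=\frac2m\le s-1$, the exponent $r$ associated with $\tilde q$ in Theorem \ref{t.serrin} satisfies $r\le m$. Hence $T^*=\infty$.
\end{proof}

\section{Remarks on scaling and on transport noise}\label{s.remarks}

\noindent\emph{Large data in the whole range $1<s<2$.} Part (3) of Theorem \ref{t.global} allows data that are large for the isotropic scaling $V\mapsto\lambda^{s-1}V(\lambda^st,\lambda X)$. Let $\varphi\in C_c^\infty(\R^3;\R^2)$ be nonzero and even in $z$, with $\int\varphi\,dz=0$. Let $V_0$ be the periodization of $\lambda^\beta\varphi(\lambda X)$, where
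\[
s-1<\beta<\tfrac32(s-1).
\]
The quantity in (3) is of size $\lambda^{\beta-3(s-1)/2}$, so the solution is global for large $\lambda$. Yet the norm of $V_0$ in the critical space $B^{1-s}_{\infty,\infty}$ is of size $\lambda^{\beta-(s-1)}$, which tends to infinity.

\medskip
\noindent\emph{What remains open.} For fixed $s<2$, the energy inequality controls $\|V\|_{q,2}$ in $L^r_t$ when $\frac sr+\frac2q=1$ and $r\ge2$. This misses the criterion by $2-s$.

The following heuristic, which is not used above, explains the form of Theorem \ref{t.global}. Let $\mathsf m$ be the symbol of $\Lc$. Energy concentrated at horizontal scale $1/k$ turns over at the rate $k^2\|V\|$. While $k$ doubles, $\|V\|$ therefore drops by about $\mathsf m(k)/k^2$. The sum of these losses over dyadic $k$ diverges for \eqref{Llog}, and it is comparable to $\nu/(2-s)$ for $\nu\Lambda^s$. Going substantially beyond parts (1) and (2) seems to require more than the energy balance.

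\medskip
\noindent\emph{Transport noise.} Add to \eqref{PE} the Stratonovich term $\sum_kb_k\cdot\nabla V\circ dW^k$ of \cite{HLL}. If the $b_k$ are constant horizontal vectors with $\sum_k|b_k|^2<\infty$, the solution is $V(t,X+\sum_kb_kW^k_t)$, where $V$ solves \eqref{PE}. Both theorems then hold almost surely. We do not treat variable $b_k$. When $b_k$ depends on $z$, the turbulent pressure contributes an It\^o term of order two, which our estimates do not absorb.

\appendix

\section{Auxiliary lemmas}\label{s.aux}

\begin{lemma}\label{l.tri}
Let $d\in\{2,3\}$. Let $T$ be a Fourier multiplier on $\T^d$ whose symbol $\tau$ is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree one. Let $\phi_\varrho(Y)=c\varrho^{-d}(1+|Y|/\varrho)^{-6}$, normalized to have integral one on $\R^d$. For $A\in H^1$ and $B\in L^2$,
\[
\Big|\int_{\T^d}B\,TA\Big|\le C\int_0^\infty\!\!\int_{\T^d}\langle|\delta A|\rangle_\varrho\,\langle|\delta B|\rangle_\varrho\,dX\,\frac{d\varrho}{\varrho^2}.
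\]
\end{lemma}

\begin{proof}
Choose a real radial $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\int_0^\infty\hat\psi(\varrho\xi)^2\,d\varrho/\varrho=1$, and put $\hat\psi^1=\tau\hat\psi$. Subscripts $\varrho$ denote $L^1$-normalized dilations. By Parseval's identity,
\[
\int B\,TA=\int_0^\infty\!\!\int(\psi^1_\varrho*A)(\psi_\varrho*B)\,dX\,\frac{d\varrho}{\varrho^2}.
\]
Both $\psi$ and $\psi^1$ are Schwartz functions with zero integral. Hence $|\psi^1_\varrho*A|\le C\langle|\delta A|\rangle_\varrho$ and $|\psi_\varrho*B|\le C\langle|\delta B|\rangle_\varrho$.
\end{proof}

The next lemma is the C\'ordoba--C\'ordoba inequality \cite{CC} with its remainder kept.

\begin{lemma}\label{l.convex}
For $j\ge2$ and smooth $f:\T^3\to\R^2$, we have $j|f|^{j-2}f\cdot\Lc f=\Lc|f|^j+\Gamma_j[f]$, where $\Gamma_2[f]=\int K|\delta_Yf|^2dY$ and
\[
\Gamma_j[f]\ge c_j\int K(Y)\big(|f(X)|+|f(X+Y)|\big)^{j-2}|\delta_Yf|^2\,dY .
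\]
\end{lemma}

\begin{proof}
By definition, $\Gamma_j[f]=\int K\,(\delta_Y|f|^j-j|f|^{j-2}f\cdot\delta_Yf)\,dY$. Apply Taylor's formula, noting that the Hessian of $|f|^j$ in $f$ is at least $j|f|^{j-2}I$.
\end{proof}

\begin{lemma}\label{l.nash}
Let $\chi_\varrho$ be a standard nonnegative mollifier on $\R^3$ supported in $|Y|\le\varrho$. For $1\le j<\infty$,
\[
\|f-\chi_\varrho*f\|_{L^j}^j\le C\varrho^s\iint\frac{|\delta_Yf|^j}{|Y|^{3+s}}\,dY\,dX .
\]
\end{lemma}

\begin{proof}
Use Jensen's inequality and $\chi_\varrho(Y)\le C\varrho^s|Y|^{-3-s}$.
\end{proof}

\begin{lemma}\label{l.heat}
Under \eqref{As}, for $0<t\le1$ and $1\le a\le\infty$,
\[
\|\nabla e^{-t\Lc}f\|_{L^\infty}\le Ct^{-(1+3/a)/s}\|f\|_{L^a}.
\]
\end{lemma}

\begin{proof}
The gradient of the periodic kernel of $e^{-t\nu\Lambda^s}$ is $O(t^{-1/s})$ in $L^1$ and $O(t^{-4/s})$ in $L^\infty$. This gives the bound for $\Lc=\nu\Lambda^s$. The operator $\Lc-\nu\Lambda^s$ commutes with $\Lambda^s$ and has a nonnegative kernel, so its semigroup is a contraction on $L^a$.
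\end{proof}

\section{The commutator estimate}\label{s.comm}

In this appendix $0<2-s\le\frac1{40}$, and all constants are absolute. Put
\[
P=s+1,\qquad b=\frac s2-1+\frac2P\in[0.65,0.67],\qquad\vartheta=\frac2s\Big(1-\frac2P\Big),
\]
so that $b=\frac s2(1-\vartheta)$. We use two consequences of Minkowski's inequality and the embedding $H^{1-2/P}(\T^2)\subset L^P(\T^2)$:
\begin{align}
\|G\|_{P,2}&\le C\|G\|^{1-\vartheta}\big(\|G\|+\|\Lambda^{s/2}G\|\big)^\vartheta,\label{GN}\\
\|\delta_yG\|_{P,2}&\le C|y|^b\|\Lambda^{s/2}G\|,\qquad y\in\R^2.\label{incr}
\end{align}
For \eqref{incr}, note that $\delta_yG$ has zero horizontal mean and that $|e^{i\xi\cdot y}-1|\le2|\xi|^b|y|^b$.

For $\ell\ge0$, define $F^\ell=(1-\ell/|F|)_+F$. This is a $1$-Lipschitz function of $F$, and $|F-F^\ell|\le\ell$.

\begin{lemma}\label{l.comm}
Let $V\in\Hb^\sigma$ with $\sigma>3$, and let $\nabla_h\pi=\Tc(\ov{V\otimes V})$. Consider either of the two cases
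\[
(\kappa,q,\gamma)=\Big(0,\ \frac2{s-1},\ \frac2{s-1}-2\Big),\qquad(\kappa,q,\gamma)=(1,\ 2,\ s-2).
\]
Set $U=(\kappa,V)\in\R^3$, $F=|U|^{q/2-1}U$ and $\Hc=\|\Lambda^{s/2}F\|$. Then, for every $\ell\ge0$,
\begin{multline*}
\Big|\int_{\T^2}\ov{|U|^\gamma V}\cdot(\nabla_h\pi-f_0\bV^\perp)\,dx\Big|\\
\le C(2-s)\Big[\|F^\ell\|^{s-1}(\Hc^2+\|F\|^2)+\ell^{\,P-1/b}\Hc^{1/b}+|f_0|\|F\|^2\Big].
\end{multline*}
\end{lemma}

\begin{proof}
In both cases $\frac2q(3+\gamma)=P$, $2\le q\le2.06$, and $|\gamma|\le3(2-s)<\frac18$. We regard $F(x)=F(x,\cdot)$ as an element of $H=L^2(\T;\R^3)$. Put $\lambda=\|U(x,\cdot)\|_{L^q(\T)}=|F|_H^{2/q}$. For complex $|\zeta|\le\frac18$, define
\begin{gather*}
A_\zeta=\lambda^{\gamma-\zeta}\,\ov{V\otimes V},\qquad B_\zeta=\ov{|U|^\zeta V},\\
\Pi(\zeta)=\int_{\T^2}B_\zeta\cdot\big(\Tc A_\zeta-f_0\lambda^{\gamma-\zeta}\bV^\perp\big)\,dx .
\end{gather*}
Expressions of positive degree are set to zero where their argument vanishes.

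The integral to be estimated is $\Pi(\gamma)$. On the other hand $\Pi(0)=0$, because $B_0=\bV$ is divergence-free, $\Tc A_0$ is a gradient, and $\bV\cdot\bV^\perp=0$. We will bound $\Pi$ on the whole disc and apply the Schwarz lemma.

\smallskip
\noindent\textbf{Step 1: Increments.} Let
\[
\alpha=\tfrac2q(2+\gamma-\operatorname{Re}\zeta),\qquad\beta=\tfrac2q(1+\operatorname{Re}\zeta).
\]
Then $\alpha+\beta=P$, $\frac34\le\beta\le\frac98$, and $\alpha>1$. With $R=|F(x)|_H+|F(x+y)|_H$, we claim that
\begin{equation}\label{AB}
|\delta_yA_\zeta|\le CR^{\alpha-1}|\delta_yF|_H,\qquad|\delta_yB_\zeta|\le CR^{\beta-3/4}|\delta_yF|_H^{3/4}.
\end{equation}

The entries of $\ov{V\otimes V}$ are entries of $\mathsf a(F)=\ov{|F|^{4/q-2}F\otimes F}$. Since $1<4/q\le2$, Cauchy--Schwarz in $z$ shows that $\mathsf a$ is bounded and Lipschitz on the unit ball of $H$. The entries of $A_\zeta$ are entries of
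\[
|F|_H^{\frac2q(2+\gamma-\zeta)}\,\mathsf a(F/|F|_H).
\]
This is a homogeneous extension whose degree has real part $\alpha>1$, which gives the first bound.

The components of $B_\zeta$ are vertical averages of components of $h(F)$, where $h(f)=|f|^{\frac2q(1+\zeta)-1}f$ for $f\in\R^3$. We have
\[
|h(f)-h(f')|\le C(|f|+|f'|)^{\beta-3/4}|f-f'|^{3/4}.
\]
This follows from the mean value theorem if $|f-f'|\le\frac14(|f|+|f'|)$, and from $|h(f)|=|f|^\beta$ otherwise. Since $\beta\le2$, H\"older's inequality in $z$ gives the second bound.

Because $F$ is Lipschitz, \eqref{AB} shows that $A_\zeta$ is bounded in $W^{1,\infty}$, uniformly on the disc. Both factors in $\Pi$ are therefore bounded holomorphic $L^2$-valued functions of $\zeta$, and $\Pi$ is holomorphic.

\smallskip
\noindent\textbf{Step 2: The bound on the disc.} Write $n=\|F\|_{P,2}$. By \eqref{AB}, H\"older's inequality and \eqref{incr},
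\begin{align*}
\|\delta_yA_\zeta\|_{L^{P/\alpha}}&\le Cn^{\alpha-1}\min(n,|y|^b\Hc),\\
\|\delta_yB_\zeta\|_{L^{P/\beta}}&\le Cn^{\beta-3/4}\min(n,|y|^b\Hc)^{3/4}.
\end{align*}
The exponents $P/\alpha$ and $P/\beta$ are conjugate, and $\frac74b>1.1$. Lemma \ref{l.tri} with $d=2$ gives
\[
\Big|\int B_\zeta\cdot\Tc A_\zeta\Big|\le C\int_0^\infty n^{P-7/4}\min(n,\varrho^b\Hc)^{7/4}\,\frac{d\varrho}{\varrho^2}\le Cn^{P-1/b}\Hc^{1/b}.
\]
Now $n\le\|F^\ell\|_{P,2}+\ell$ and $\|\Lambda^{s/2}F^\ell\|\le\Hc$. We also have
\[
\vartheta\Big(P-\frac1b\Big)+\frac1b=\frac2s(P-1)=2,\qquad(1-\vartheta)\Big(P-\frac1b\Big)=s-1 .
\]
Applying \eqref{GN} to $F^\ell$, we obtain
\[
n^{P-1/b}\Hc^{1/b}\le C\|F^\ell\|^{s-1}(\Hc^2+\|F\|^2)+C\ell^{\,P-1/b}\Hc^{1/b}.
\]
For the Coriolis term, $|B_\zeta|\le\lambda^{1+\operatorname{Re}\zeta}$ and $|\bV|\le\lambda$. So its integrand is at most $|f_0|\lambda^{2+\gamma}$. In the first case $2+\gamma=q$, and in the second case $\lambda\ge1$ and $2+\gamma<q$. Either way its integral is at most $|f_0|\int\lambda^q=|f_0|\|F\|^2$.

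Thus $\sup_{|\zeta|\le1/8}|\Pi|$ is at most a constant times the bracket in the statement. Since $\Pi(0)=0$, the Schwarz lemma gives $|\Pi(\gamma)|\le8|\gamma|\sup|\Pi|$, and the proof is complete.
\end{proof}

\end{document}
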